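# A Phase Transition for Hard Spheres in Nearly Euclidean Space of Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that identical hard spheres have a phase transition in the product of the hyperbolic plane with a flat torus, for every dimension $d\ge3$, every torus and every sphere diameter. In particular, three-dimensional hard spheres have a phase transition in homogeneous spaces that approximate $\mathbb R^3$ arbitrarily well. The proof needs no description of the densest packings. It also shows that at high activity some Gibbs measure is denser than the output of every local sampling rule, and it extends to all bounded finite-range interactions added to the hard core. The problem in $\mathbb R^d$ itself remains open.

## 1 Introduction

The hard-sphere model is a Poisson process conditioned on its points being the centers of non-overlapping balls. Simulations going back to Alder and Wainwright [1] indicate that in $\mathbb R^3$ it freezes at high density. No proof of a phase transition is known in any Euclidean dimension.

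The dilute regime is much better understood. Anand, Göbel, Pappik and Perkins [2] showed that strong spatial mixing yields a linear-time perfect sampler built from local updates. The range of activities with provable uniqueness and mixing has since been enlarged [8]. These results raise the question of whether the uniqueness regime ever ends, and whether local sampling ends with it.

Bowen, Michelen and Perkins [5] recently proved a phase transition for hard disks in the hyperbolic plane. Their theorem covers all large radii and neighborhoods of a sequence of special radii at which the densest packing is known exactly. It thus concerns two dimensions and strong curvature. The classical question concerns three dimensions and no curvature.

In this paper we prove a phase transition in every dimension and at arbitrarily weak curvature.

### 1.1 The hard-sphere model, phase transitions, and local sampling

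Let $\mathbb H$ be the hyperbolic plane of curvature $-1$, let $\mathbb T$ be a flat torus of dimension $d-2$, and give $\mathbb X=\mathbb H\times\mathbb T$ the product metric. We call the first factor *horizontal* and the second *vertical*.

Fix $r>0$. A *packing* is a subset of $\mathbb X$ whose points, called *centers*, have pairwise distances greater than $r$. A law on packings is a *Gibbs measure* at activity $\lambda$ if the following holds for each bounded region. Given the centers outside the region, those inside form a Poisson process of intensity $\lambda$ conditioned on the union being a packing. The Gibbs measure is unique for small $\lambda$ (see [10] and the discussion in [5]).

**Theorem 1.** *For every $d\ge3$, every flat torus $\mathbb T$ of dimension $d-2$ and every $r>0$, there is $\lambda_0<\infty$ such that the hard-sphere model on $\mathbb H\times\mathbb T$ has more than one Gibbs measure at every activity $\lambda\ge\lambda_0$.*

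The proof also applies when $\mathbb T$ is a point. Taking $r$ small and $\mathbb T$ large, and then rescaling, gives the following.

**Corollary 2.** *For every $d\ge3$ and $\varepsilon>0$ there is a $d$-dimensional homogeneous Riemannian manifold, with sectional curvatures in $[-\varepsilon,0]$ and injectivity radius at least $1/\varepsilon$, on which hard spheres of unit diameter have a phase transition.*

We call a law on packings *invariant* if it is preserved by the orientation-preserving isometries of $\mathbb H$. Its *density* is the expected number of centers per unit of horizontal area.

A *local rule* is a measurable map from locally finite marked subsets of $\mathbb X$ to packings that commutes with these isometries and has finite radius. Finite radius means that the output in a region is determined by the input within a fixed distance of it. We feed the rule a homogeneous Poisson process with independent uniform marks. There is no restriction on the radius or on the amount of computation.

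**Theorem 3.** *In the setting of Theorem 1 there are $\rho_1<\rho_2$ with the following property. The output of every local rule has density at most $\rho_1$, while for every sufficiently large $\lambda$ some invariant Gibbs measure has density at least $\rho_2$.*

### 1.2 Gibbs point processes with a hard core

A *hard-core potential* is a measurable function of distance that equals $+\infty$ on $[0,r]$, is bounded on $(r,\infty)$, and vanishes at large distances. It may be attractive. Gibbs measures are defined as above, with each configuration weighted by $e^{-\text{energy}}$.

**Theorem 4.** *Theorems 1 and 3 hold for every hard-core potential.*

### 1.3 Related work and future directions

**Related work.** The closest result is [5]. From it we take the plan of separating Gibbs measures by density, one measure coming from periodic packings and the other being locally generated. That plan builds on the invariant-measure approach to hyperbolic packing of Bowen and Radin [6]. In [5] the density gap comes from the annealed entropy of an explicitly known optimal packing. No such packing is available in our setting, and the new part of this paper is a proof of the gap that does without one.

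Several of our tools have precedents.

- The convexity argument in Lemma 10 is that of Bestvina, Bromberg, Fujiwara and Souto [3] for closed geodesics.
- The duality between motions and stresses is classical in the rigidity theory of packings [7].
- Lemma 15 is a hyperbolic Maxwell–Cremona lifting. Lam [9] proves a related correspondence for discrete harmonic maps.
- Lemma 5 is a quantitative analogue of Bowen's continuity theorem for planar packing density [4].

**Future directions.** We do not settle the Euclidean problem. Our $\lambda_0$ is enormous, and the proof gives no bound on it that survives as the curvature tends to zero or the torus grows. Compactness of $\mathbb T$ is essential to our counting argument, so the method does not cover $\mathbb H\times\mathbb R$ either. We also obtain no information about the order of the transition.

### 1.4 Outline of the paper

Section 2 describes the idea and Section 3 collects preliminaries. Section 4 states the main proposition and deduces the theorems. Sections 5 and 6 develop convexity and stresses, and Section 7 proves the proposition. The appendix proves Lemma 5.

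## 2 Intuitive idea behind the proof

If the Gibbs measure is unique, it looks the same on every finite manifold that is locally like $\mathbb X$. At high activity, all such manifolds would then carry nearly optimal packings. We show that this is impossible.

A hyperbolic surface glued from $n$ ideal triangles has about $3n/2$ continuous gluing parameters. The pattern of near-contacts in a packing has only exponentially many possibilities. So two different surfaces carry nearly optimal packings with the same pattern.

Interpolate between these two packings. Distances are convex along the interpolation, and strictly convex across the seams whose parameters change. A pair that nearly touches at both ends must therefore separate when the motion is run backwards from the start. This creates some room in most places.

The difficulty is to turn a little room in most places into additional spheres. We try to insert a sparse random set of $m$ new centers, at density $e^{-R}$. If this fails, linear programming duality gives a system of contact forces that resists the insertion. Comparison with the second packing shows that the forces in the roomy places have total size $O(R^{3/4}m)$.

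On the other hand, the force exerted by a new center cannot fade faster than $e^{-t}$ at distance $t$, while circles have length of order $e^t$. This suggests a total of order $Rm$, most of it in the roomy places because the new centers were chosen at random. A potential function for the forces makes the contradiction rigorous.

## 3 Preliminaries

Constants $C,c>0$ depend only on $r$ and $\mathbb T$ and may change from line to line. Constants $C_*,c_*$ may also depend on two parameters $H$ and $\alpha$ introduced below. We write $|A|$ for area or cardinality, $A^{+t}$ for the $t$-neighborhood of $A$, and $\mathbb B(x,t)$ for a closed horizontal ball.

### 3.1 Packings on surfaces

A *surface* is a complete connected oriented hyperbolic surface $S=\Gamma\backslash\mathbb H$ of finite area. A *packing on $S$* is a finite subset of $S\times\mathbb T$ whose preimage in $\mathbb X$ is a packing. By comparing volumes,
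$$\text{at most } C|A^{+r}| \text{ centers lie over any } A\subseteq S. \tag{1}$$
Hence
$$\rho^*=\rho^*(r)=\sup\{|X|/|S| : X \text{ is a packing on a surface } S\}$$
is finite.

The group $\Gamma$ is residually finite. So $S$ has a sequence of finite covers in which all balls of any given radius, centered above any given compact set, are eventually embedded.

**Lemma 5.** *There is $C$ such that $\rho^*\big(\sqrt{r^2-\kappa^C}\big)\le\rho^*(r)+\kappa$ for $0<\kappa<1/C$.*

### 3.2 A family of surfaces

Fix a sequence of connected cubic graphs with girth tending to infinity, with a cyclic order of the edges at each vertex. We write $n$ for the number of vertices, and limits in $n$ are along this sequence. Take an ideal triangle, called a *tile*, for each vertex, and glue tiles along the edges of the graph. Let $\mathcal A$ be the set of resulting *sides*, so $|\mathcal A|=3n/2$.

The gluing along a side $a$ is described by its *shear* $\tau_a$. This is the signed distance between the feet of the perpendiculars from the centers of the two adjacent tiles. It increases when the tile on the right of $a$ slides in the direction of $a$, a convention that does not depend on how $a$ is directed.

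The glued surface is complete exactly when, at each cusp, the shears of the sides ending there sum to zero, counted with multiplicity [12]. Let $W\subseteq\mathbb R^{\mathcal A}$ be this subspace. Every $\tau\in W$ gives a surface of area $\pi n$. The number $f$ of cusps is at most $3n/\text{girth}=o(n)$.

The *depth* of a point is its distance from the center $o$ of its tile. The *core* of a tile $D$ is the convex set $D_H=D\cap\mathbb B(o,H)$.

For $\theta\in[0,1]^{\mathcal A}$, choose horocycles at the three vertices of each tile that cut out a segment of length $2+\theta_a$ on each side $a$. Glue the tiles so that these segments match. The horocycles close up, so we obtain a surface $S_\theta$ with shears $\tau(\theta)\in W$. These are Penner's coordinates [11].

**Lemma 6.** *The surfaces $S_\theta$ have the following properties.*

1. *The map $\theta\mapsto\tau(\theta)$ is linear, has coefficients in $\frac12\mathbb Z$, takes values in $[-1,1]^{\mathcal A}$, and has kernel of dimension at most $f$.*
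2. *Any two of the surfaces are related by a $C$-bi-Lipschitz map that preserves tiles and sides and moves each point by at most $C$ within its tile.*
3. *The depths of $x$ and $y$ differ by at most $\operatorname{dist}(x,y)+C$. The points of depth at least $j$ have area at most $Cne^{-j}$.*
4. *For fixed $t$ and large $n$, all balls of radius $t$ centered at depth at most $t$ are embedded, for all $\theta$.*

*Proof.* Suppose a tile has segment lengths $l_a,l_b,l_c$. The foot on $a$ lies at distance $(l_a+l_b-l_c)/2$ from the horocycle between $a$ and $b$. So $\tau_a$ is half the alternating sum of $\theta$ over the four sides adjacent to $a$. Two systems of horocycles on the same surface differ by one number per cusp. This proves (1).

The horocycles divide a tile into a hexagon and three spikes. The hexagons range over a compact family. Each spike is a region $\{0\le x\le b,\ y\ge1\}$ of the upper half-plane with $c\le b\le C$. For (2), map hexagons to hexagons linearly on their boundary arcs, and map spikes by rescaling $x$.

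Depth is within $C$ of the distance to the union of the hexagons, which gives (3). At bounded depth, distinct sides are a definite distance apart. A ball as in (4) therefore meets only tiles at bounded distance in the graph, and (4) follows from the girth. ∎

### 3.3 Gibbs point processes

Fix a hard-core potential. The model on $S\times\mathbb T$ is a Poisson process restricted to packings on $S$ and weighted by $e^{-\text{energy}}$, where the energy is summed over $\Gamma$-orbits of pairs. The energy has absolute value at most a constant times $|X|$. The lift to $\mathbb X$ satisfies the Gibbs condition over any ball whose sufficiently large neighborhood is embedded.

A *local function* is a bounded measurable function of the configuration in a bounded region. We use the following standard compactness fact. Suppose a sequence of lifts is viewed from points around which the radius of the largest embedded ball tends to infinity in probability. Then a subsequence converges on all local functions to a Gibbs measure. Indeed, the conditional laws in each bounded region have uniformly bounded densities with respect to a Poisson process, which gives weak-$*$ compactness. The Gibbs condition passes to the limit because it equates expectations of local functions.

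## 4 The density gap

Call a pair of centers of a lifted packing *short* if its distance is at most $2r$. Its *segment* is the geodesic segment joining the two horizontal projections.

A tile $D$ is *clean* if every short pair whose segment meets $\partial D_H$ crosses a side of $D$ at an angle at least $\alpha$, at a point at distance at least $\alpha$ from both ends of the segment. Put $\varepsilon=e^{-H/2}$.

**Proposition 7.** *For all sufficiently large $H$ and all $\alpha\in(0,1)$ there is $\delta>0$ such that the following holds for large $n$. For some $\theta$, no packing $X$ on $S_\theta$ with centers over the interiors of tiles satisfies both*
$$|X|\ge(\rho^*-\delta)\pi n\qquad\text{and}\qquad \#\{\text{unclean tiles}\}\le\varepsilon n. \tag{2}$$

We first show how the theorems follow. Call an invariant law $\nu$ *portable* if there are random packings on all the $S_\theta$ whose lifts, viewed from a tile, converge to $\nu$ on each local function as $n\to\infty$, uniformly in $\theta$ and in the tile.

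**Lemma 8.** *There is $\rho_1<\rho^*$ such that every portable law has density at most $\rho_1$.*

*Proof.* If a tile is unclean, one of three things happens within distance $H+2r+1$ of its center:

- a center projects to within distance $\alpha$ of a side;
- the segment of a short pair crosses a side at an angle less than $\alpha$;
- a center projects to a point of the tile of depth at least $H-2r$.

Under an invariant law, the intensity measure of the initial position and direction of the segments of short pairs is at most $C$ times the invariant measure on unit tangent vectors. So a tile is unclean with probability at most $Ce^{-H}+C_H\alpha$, where $C_H$ depends on $H$. Choose $H$ large and then $\alpha$ small, so that this is at most $\varepsilon/4$. Take $\delta$ from Proposition 7.

Suppose a portable law has density greater than $\rho^*-\delta/4$. Delete any centers lying over sides, which cannot make a clean tile unclean. Count centers up to a large fixed depth. For large $n$ and every $\theta$, the nonnegative quantity $\rho^*\pi n-|X|$ then has expectation at most $\delta\pi n/3$. The number of unclean tiles has expectation at most $\varepsilon n/3$. By Markov's inequality, (2) holds with positive probability for every $\theta$. This contradicts Proposition 7. ∎

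**Lemma 9.** *For every $\rho_2<\rho^*$ and all large $\lambda$, some invariant Gibbs measure has density at least $\rho_2$.*

*Proof.* Choose a packing on a surface $S$ with $\rho=|X|/|S|>\rho_2$. Its centers may be moved independently within balls of some volume $v>0$. On any finite cover $S_j$, the partition function therefore satisfies
$$Z(\lambda)\ge(\lambda v e^{-K})^{\rho|S_j|},\qquad Z(1)\le e^{K|S_j|},$$
with $K$ independent of $j$ and $\lambda$. Since $\log Z$ is convex in $\log\lambda$, for large $\lambda$ the expected number of centers is at least
$$\frac{\log Z(\lambda)-\log Z(1)}{\log\lambda}\ge\rho_2|S_j|.$$
Take the covers from Section 3.1, lift the model at a uniformly random unit tangent vector, and pass to a subsequential limit. ∎

*Proof of Theorems 1, 3 and 4.* Take $\rho_1$ from Lemma 8 and choose $\rho_2\in(\rho_1,\rho^*)$.

A local rule can be applied to the lift of a marked Poisson process on $S_\theta\times\mathbb T$. By Lemma 6(4), its output law is portable. Together with Lemma 9, this proves Theorem 3.

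If the Gibbs measure at activity $\lambda$ is unique, then it is invariant. By Lemma 6(4) and Section 3.3 it is also portable, so its density is at most $\rho_1$. For large $\lambda$ this contradicts Lemma 9. Both arguments apply to any hard-core potential. ∎

## 5 Convexity of distances

A *configuration* consists of $\tau\in W$ and a nonempty finite set of labeled points $(x_i,z_i)$. Here $x_i$ lies in the interior of a tile, and $z_i\in\mathbb R^{d-2}$ represents a point of $\mathbb T$. It need not be a packing.

A *bond* is an unoriented homotopy class of paths in $S\times\mathbb T$ between two of the points, possibly equal. We exclude loops whose horizontal part is trivial. A bond is specified by its endpoints, the sequence of sides it crosses, and a vector in the lattice of $\mathbb T$. This description is independent of $\tau$.

The horizontal part of a bond $e$ is a geodesic segment of length $h_e$. Let $q_e$ be $h_e^2$ plus the squared vertical displacement. The configuration is a packing exactly when $q_e>r^2$ for every bond.

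A *velocity* is a vector $v=(\dot\tau,\dot x_i,\dot z_i)$ with $\dot\tau\in W$. It determines derivatives $\dot q_e(v)$, which are linear in $v$. A motion is *straight* if $\tau$ and the $z_i$ are affine in time and each $x_i$ moves at constant speed along a geodesic in the interior of its tile.

**Lemma 10.** *Every $q_e$ is convex along a straight motion.*

*Proof.* Choose a point on each side crossed by $e$, and add the distances between consecutive points, each measured in one tile. The minimum over these choices is $h_e$.

Given minimizers at two times, interpolate their arclength coordinates linearly. The coordinates of a crossing point in the two adjacent tiles differ by the shear, so both are affine in time. Each summand is then the distance between two points moving at constant speed along geodesics, which is convex. Hence $h_e$ is convex, and so is $q_e$. ∎

For a straight motion on $[0,1]$, put $G_e=q_e(1)-q_e(0)-\dot q_e(0)$. Then $G_e\ge0$.

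**Lemma 11.** *Consider a straight motion on $[0,1]$ from $S_\theta$ to $S_{\theta'}$ with speeds at most $C$. Suppose that at time $0$ the segment of $e$ has length at most $2r$ and meets a core. Suppose also that it crosses a side $a$ at an angle at least $\alpha$, at distance at least $\alpha$ from its ends. Then $G_e\ge c_*\dot\tau_a^4$.*

*Proof.* The segment stays at bounded depth, so it crosses at most $C_*$ sides. These divide it into pieces, and the two pieces adjacent to the given crossing have length at least $c_*$.

The total length is stationary with respect to the crossing points. We may therefore compute $h_e''(0)$ by letting those points move along the sides at their initial speeds. A piece of length $l$ whose ends have normal velocities $b_1,b_2$ contributes
$$\frac{(b_1^2+b_2^2)\cosh l-2b_1b_2}{\sinh l}\ge(b_1^2+b_2^2)\tanh(l/2).$$
The velocities of the given crossing point in the two adjacent tiles differ by $\dot\tau_a$ along the side. One of them thus has normal component at least $\frac12|\dot\tau_a|\sin\alpha$. It follows that $(h_e^2)''(0)\ge c_*\dot\tau_a^2$.

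Squared distance is smooth, and $h_e^2$ involves only boundedly many bounded shears. So $|(h_e^2)'''|\le C_*$ on $[0,1]$. The lower bound on the second derivative persists, up to a factor of two, for a time $c_*\dot\tau_a^2$. Since $q_e''\ge0$ everywhere, $G_e=\int_0^1(1-t)q_e''(t)\,dt\ge c_*\dot\tau_a^4$. ∎

We next continue straight motions across sides.

**Lemma 12.** *Let $v$ be a velocity and $t_0>0$. Suppose $q_e$ and $q_e+t_0\dot q_e(v)$ are bounded away from zero over all bonds $e$ that are loops. Then there is a motion on $[0,t_0]$ with initial velocity $v$ along which every $q_e$ is convex.*

*Proof.* Start with the straight motion. When a point reaches a side, express its velocity in the frame of the next tile, and continue along the corresponding geodesic there. This changes only the component parallel to the side, by at most $\|\dot\tau\|_\infty$. Crossings are transversal, since a geodesic starting inside a tile cannot be tangent to a side.

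Seen from any fixed tile, each trajectory is $C^1$. So each $q_e$, followed continuously, is $C^1$ and piecewise convex, and hence convex.

It remains to show that crossing times do not accumulate. Up to the first accumulation time, convexity keeps the lengths of loops bounded below, so every point stays at bounded depth. Each passage across a tile then has length bounded below, while the speed on the $i$-th passage is $O(1+i)$. The durations are therefore not summable. ∎

**Lemma 13.** *If $\dot q_e(v)\ge0$ for every bond, then $\dot q_e(v)=0$ for every bond.*

*Proof.* By Lemma 12 the motion exists for all $t\ge0$, and every $q_e$ is convex and nondecreasing. Lengths of closed geodesics are also nondecreasing, because they are limits of normalized lengths of powers of loops.

So for a fixed small Margulis constant, the thick part of the surface is at all times the complement of cusp neighborhoods and contains all the points. It is connected and carries the fundamental group. Its diameter is bounded, since the area is fixed.

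Consequently there is a constant $L$, independent of time, such that every bond is homotopic to a concatenation of paths of length at most $L$, each a bond or a vertical loop. A bond of length at most $L$ at time $t$ had length at most $L$ at time $0$, and there are finitely many such bonds. Thus the same finite generating set recurs along a sequence $t\to\infty$. Each $q_e$ is bounded along this sequence, so its initial derivative is zero. ∎

## 6 Stresses and their potentials

A *stress* is a finitely supported family of weights $\sigma_e\ge0$ such that $\sum_e\sigma_e\dot q_e(v)=0$ for every velocity $v$.

**Lemma 14.** *Let $\ell_e\in\mathbb R$ and $M_e>0$ be given for each bond, and let $b\in\mathbb R$. At least one of the following holds.*

1. *Some velocity satisfies $\sum_e M_e\big(\ell_e-q_e-\dot q_e(v)\big)_+\le b$.*
2. *Some stress satisfies $\sigma_e\le M_e$ for all $e$, and $\sum_e\sigma_e(\ell_e-q_e)>b$.*

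*Proof.* Work modulo the common kernel of the forms $\dot q_e$. For a finite set $E$ of bonds, let $\Phi_E(v)$ be the sum in (1) restricted to $E$.

By Lemma 13, every unit vector has $\dot q_e(v)<0$ for some $e$. By compactness of the unit sphere, $\Phi_{E_0}$ has compact sublevel sets for some finite $E_0$.

If $\{\Phi_E\le b\}$ is nonempty for every finite $E\supseteq E_0$, these compact sets have a common point, and (1) holds. Otherwise $\min\Phi_E>b$ for some finite $E$, and linear programming duality gives (2). ∎

Given a stress, put $w_e=2\sigma_eh_e$. Then $\sum_e w_e\dot h_e=0$ for every velocity. Let $\omega$ be the measure on $S$ that gives the segment of each bond $e$ mass $w_e$ per unit length.

**Lemma 15.** *If $\omega\ne0$, there is a positive Lipschitz function $\psi$ on $S$ with the following properties, where $u=\log\psi$ and $\beta=\omega/\psi$.*

1. *$|\nabla u|\le1$, and $\psi\ge w_e/2$ on the segment of each bond $e$.*
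2. *For every bounded Lipschitz function $\varphi$,*
$$\int\varphi\,d\beta=\int\big(\varphi\,(2-|\nabla u|^2)+\nabla\varphi\cdot\nabla u\big)\,dA. \tag{3}$$

*Proof.* Use the hyperboloid model in $\mathbb R^{2,1}$. The restriction $g$ of a linear form satisfies $g''=g$ along geodesics and $\Delta g=2g$.

*A function on $\mathbb H$.* Lift the weighted segments to $\mathbb H$. We want $\tilde\psi$ to be linear on each complementary component, and to change by $-w_e\langle\nu_e,\cdot\rangle$ when a segment is crossed in the direction of its unit normal $\nu_e$.

Moving a single point shows that the weighted unit tangents at each endpoint sum to zero. Rotating them by a right angle shows that the prescribed changes cancel around that endpoint. So $\tilde\psi$ exists, is continuous, and is unique up to adding a linear form.

*Descent to $S$.* Represent each ideal vertex of the tiling by a null vector $\xi$. Some horoball at $\xi$ misses all weighted segments, and on it $\tilde\psi$ is a linear form $g_\xi$. For a lifted tile $D$, let $g_D$ be the linear form with $g_D(\xi)=g_\xi(\xi)$ at its three vertices. Put
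$$b(D,\xi)=(g_\xi-g_D)(\nu),$$
where $\nu$ is the right-hand unit normal of any geodesic directed toward $\xi$. Two such normals differ by a multiple of $\xi$, so this is well defined.

Let a side $a$ of $D$ run from $\xi'$ to $\xi$, with right-hand normal $\nu$. Adding the changes of $\tilde\psi$ along $a$ gives
$$b(D,\xi)+b(D,\xi')=(g_\xi-g_{\xi'})(\nu)=\sum w_e\cos\vartheta_e .$$
The sum is over the segments crossing $a$, and $\vartheta_e$ is the angle between $a$ and the segment directed from left to right. By the first variation formula, the last expression is $\partial_{\tau_a}\sum_e w_eh_e$.

This gradient is orthogonal to $W$. Its $a$-coordinate therefore has the form $k_\xi+k_{\xi'}$, where $k_\xi$ depends only on the cusp. Applying this to the three sides of $D$ gives $b(D,\xi)=k_\xi$.

If $D$ and $D'$ share the side $a$, then $g_D-g_{D'}$ vanishes at $\xi$, $\xi'$ and $\nu$. So all the $g_D$ coincide. Subtracting this common form from $\tilde\psi$ gives the unique function $\psi$ with the prescribed changes and with $g_\xi(\xi)=0$ for all $\xi$. By uniqueness it is $\Gamma$-invariant.

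*Estimates.* Near a cusp, $\psi$ is a linear form invariant under a parabolic element, and hence a multiple of $\langle\xi,\cdot\rangle$. Thus $\psi$ is bounded.

Along a geodesic transversal to the segments, $\psi-\psi''$ is a nonnegative measure $\mu$. Boundedness gives
$$\psi(t)=\tfrac12\int e^{-|t-t'|}\,d\mu(t').$$
Hence $\psi\ge0$ and $|\psi'|\le\psi$. As $\psi$ is not identically zero, it is positive. Crossing the segment of $e$ perpendicularly lowers $\psi'$ by at least $w_e$, so $w_e\le2\psi$ there. This proves (1).

Finally, $\Delta\psi=2\psi-\omega$, so $\Delta u=2-|\nabla u|^2-\beta$. Integrate by parts. There are no boundary terms at the cusps, because the horocycles there shrink to zero length. This gives (3). ∎

For $\varphi\ge0$, we obtain from (3)
$$\int(\varphi+\nabla\varphi\cdot\nabla u)\,dA\ \le\ \int\varphi\,d\beta\ \le\ \int(2\varphi+|\nabla\varphi|)\,dA. \tag{4}$$
In particular, $\beta(A)\le3|A^{+1}|$ for every measurable set $A$.

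## 7 Proof of Proposition 7

We choose parameters in the following order: first $H$, then $\alpha$, then scales $R_1<\dots<R_J$, and last $n$. With $C$ from Lemma 5, define for a scale $R$
$$s=(e^{-R}/100)^C,\qquad \gamma=se^{-R},\qquad Q=R^{1/16},\qquad m=\lceil ne^{-R}\rceil .$$
The *window* of $R$ is the interval $(\gamma,R^{-1/2}]$.

Take $J=\lceil C/\varepsilon\rceil$ with $C$ large. Choose the $R_j$ to be powers of $2^{16}$ with disjoint windows, and with $R_1$ large in terms of $H$ and $\alpha$. Put $\delta=e^{-R_J}/100$.

Suppose, for a contradiction, that $n$ is large and that for every $\theta$ there is a packing $X_\theta$ satisfying (2). Write $g_e=q_e-r^2>0$ for the *gap* of a bond.

### 7.1 Two packings with comparable gaps

Divide each tile into cells according to the integer part of the depth and the nearest of the three ideal vertices. The cells have bounded diameter. Choose all vertical coordinates in a fixed bounded fundamental domain.

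Suppose two configurations on surfaces $S_\theta$ and $S_{\theta'}$ have the same number of points in each cell. Match their points cell by cell. This identifies their bonds, and joins the configurations by a straight motion with speeds at most $C$. Lemma 6(2) gives
$$q'_e\le C(q_e+1)\quad\text{for every bond } e. \tag{5}$$

**Lemma 16.** *There are $R\in\{R_1,\dots,R_J\}$ and two of the packings, $X$ and $X'$, with shears $\tau$ and $\tau'$, such that:*

1. *they have the same number of centers in each cell;*
2. *$|\tau_a'-\tau_a|\ge1/(2Q)$ for all but at most $\varepsilon n$ sides;*
3. *$g'_e\le\gamma$ whenever $g_e\le\gamma$, and $g'_e\le2g_e$ whenever $g_e$ lies in the window of $R$.*

*Proof.* Each packing has at most $Cn$ bonds with gap at most $1$. Some window therefore contains the gaps of at most $\varepsilon n/64$ of its bonds.

Restrict $\theta$ to the grid in $[0,1)^{\mathcal A}$ of mesh $R_J^{-1/16}$. One scale $R$ works for at least a fraction $1/J$ of this grid. Partition the grid into translates of the grid of mesh $1/Q$. Some translate contains at least $Q^{|\mathcal A|}/J$ points for which $R$ works. By Lemma 6(1), these give at least $Q^{|\mathcal A|-f}/J$ distinct shear vectors.

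Label the centers of each packing cell by cell. Its *type* records the number of centers in each cell. For every bond, it also records whether the gap is below, in or above the window. For gaps in the window it records $\lfloor\log_2g_e\rfloor$.

We count types. By (1) and Lemma 6(3), the sum of $1+\text{depth}$ over the centers is at most $Cn$. Give a center in a cell of integer depth $j$ the weight $2^{-j-1}$. The total weight of all possible cell counts is
$$\prod_{j\ge0}(1-2^{-j-1})^{-3n}\le C^n,$$
and each count that occurs has weight at least $2^{-Cn}$. So at most $C^n$ cell counts occur.

Fix one packing with given cell counts. By (5), a bond that has gap at most $1$ in any packing with those counts has bounded length in the fixed packing. There are at most $Cn$ such bonds. The window meets at most $CR$ dyadic intervals. Hence the number of types is at most $C^n(CR)^{\varepsilon n/64}$.

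Differences of the shear vectors under consideration have coordinates in $\frac1{2Q}\mathbb Z\cap[-2,2]$. At most $2^{|\mathcal A|}(5Q)^{|\mathcal A|-\varepsilon n}$ of these vectors agree with a given one in more than $\varepsilon n$ coordinates.

For large $n$ we have $f\le\varepsilon n/2$, and so $Q^{\varepsilon n-f}\ge R^{\varepsilon n/32}$. If $R_1$ is large, this exceeds $J\cdot10^{|\mathcal A|}$ times the number of types. Some type therefore contains two shear vectors that agree in at most $\varepsilon n$ coordinates. ∎

Fix $R$, $X$ and $X'$, and let $S$ be the surface of $X$. Call a tile *good* if it is clean for $X$ and all three of its sides satisfy the inequality in Lemma 16(2). Let $B\subseteq S$ be the complement of the union of the cores of good tiles.

At most $3\varepsilon n$ tiles are not good. A core has area at most $\pi$ and perimeter at most $CH$. Together with Lemma 6(3), this gives
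$$|B^{+1}|\le\eta n,\qquad\text{where }\eta=CHe^{-H/2}. \tag{6}$$

### 7.2 Trying to insert new centers

For a small constant $c_0$, consider the points of $S$ that have depth at most $1$ and horizontal distance at least $c_0$ from all centers of $X$. They have area at least $cn$. Choose $p_1,\dots,p_m$ independently and uniformly from this set. For large $n$, each $\mathbb B(p_i,R+2)$ is embedded.

Put $d_i=\operatorname{dist}(\cdot,p_i)$, let $N(x)$ be the number of $i$ with $d_i(x)\le R+1$, and let
$$U=B^{+1}\cup\{N>1/\eta\}.$$
For fixed $x$ we have $\mathbb P(d_i(x)\le t)\le Ce^t/n$. Thus $N(x)$ is binomial with mean at most $C$, and conditionally on any one $p_i$ we have $\mathbb P(N(x)>1/\eta)\le C\eta$. By (6) and Markov's inequality, we can choose the points so that
$$\sum_i\int_{U\cap\mathbb B(p_i,R+1)}e^{-d_i}\,dA\le C\eta Rm,\qquad \int N^2\,dA\le Cn, \tag{7}$$
and so that at most $m/2$ of them lie within distance $2r$ of another. Discard those points. The bounds (7) remain valid.

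Give the remaining $p_i$ arbitrary vertical coordinates. Add them to both $X$ and $X'$, at the same positions within their tiles. Call a bond *new* if it involves an added point, and *old* otherwise.

Apply Lemma 14 to the enlarged configuration on $S$, with
$$(\ell_e,M_e)=\begin{cases}(r^2,\ 1/s)&\text{if } e \text{ is old},\\(2r^2,\ 1)&\text{if } e \text{ is new},\end{cases}\qquad b=\tfrac m4\min(1,r^2).$$

Suppose the first alternative holds. Then at most $m/4$ bonds have $q_e+\dot q_e\le r^2-s$. Delete one endpoint of each, and run the motion of Lemma 12 to time $1$. By convexity, every remaining bond then has $q_e>r^2-s$.

We obtain a packing with exclusion distance $\sqrt{r^2-s}$ and at least $|X|+m/4$ centers, on a surface of area $\pi n$. By Lemma 5,
$$\rho^*-\delta+\frac{e^{-R}}{4\pi}\le\rho^*\big(\sqrt{r^2-s}\big)\le\rho^*+\frac{e^{-R}}{100},$$
which is false.

So there is a stress with $\sigma_e\le M_e$ and $\sum_e\sigma_e(\ell_e-q_e)>b$. Only new bonds with $q_e<2r^2$ contribute positively to this sum. Each added point has at most $C$ bonds with $q_e\le4r^2$. All of them have $\sigma_e\le1$ and $h_e\ge c_0$. We draw two conclusions.

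First, the negative contributions also total at most $Cm$, and so
$$\sum_{e\text{ old}}\sigma_eg_e+\sum_{e\text{ new}}\sigma_e(q_e+1)\le Cm. \tag{8}$$

Second, at least $cm$ of the added points have a bond with $\sigma_e\ge c$, and therefore with $w_e\ge c$. Let $\psi$, $u$ and $\beta$ be as in Lemma 15. There is then a constant $c_1>0$, depending only on $r$ and $\mathbb T$, such that
$$\psi(p_i)\ge c_1\quad\text{for at least } c_1m \text{ indices } i. \tag{9}$$
We call these indices *active*.

### 7.3 The stress in good tiles is small

**Lemma 17.** $\omega(S\setminus B)\le C_*R^{3/4}m$.

*Proof.* Consider the straight motion from $X$ to $X'$, with the added points included. Since $\sigma$ is a stress,
$$\sum_e\sigma_eG_e=\sum_e\sigma_e(q_e'-q_e).$$

For an old bond with $g_e>\gamma$, Lemma 16(3) and (5) give $q_e'-q_e\le CR^{1/2}g_e$. There are at most $Cn$ old bonds with $g_e\le\gamma$, and each contributes at most $\gamma/s=e^{-R}$. For new bonds we use (5). Together with (8), this gives
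$$\sum_e\sigma_eG_e\le CR^{1/2}m. \tag{10}$$

Next, for each lifted tile $D$,
$$\omega(D_H)\le2H\sum_{e\text{ meets }\partial D_H}w_e, \tag{11}$$
where the sum is over lifted segments. To see this, note that $F=\operatorname{dist}(o,\cdot)^2/2$ has second derivative at least $1$ along geodesics. The length of the part of a segment inside $D_H$ is thus at most the increment of $F'$ along that part. After weighting by $w_e$, the terms at endpoints in the interior of $D_H$ cancel by equilibrium. On $\partial D_H$ we have $|F'|\le H$, and (11) follows.

Sum (11) over the good tiles. A segment of length $h$ meets at most $C_*(1+h)$ cores.

New bonds, and old bonds with $q_e>4r^2$, have $w_e(1+h_e)\le C\sigma_e(1+q_e)$. By (8), they contribute at most $C_*m$ in total.

Every other bond in the sum is a short pair whose segment meets the boundary of the core of a good tile. By cleanliness, Lemma 11 and Lemma 16(2), it has $G_e\ge c_*Q^{-4}$. Hence $w_e\le C_*Q^4\sigma_eG_e$. Since $Q^4=R^{1/4}$, the claim follows from (10). ∎

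### 7.4 Reaching a contradiction

We estimate the area of $\{u\ge0\}$ in two ways.

**Upper bound.** Apply (4) to $\varphi=\min(1,(u+1)_+)$. This is a nondecreasing function of $u$, so $\nabla\varphi\cdot\nabla u\ge0$. By (6) and Lemma 17,
$$|\{u\ge0\}|\le\beta(\{u\ge-1\})\le e\,\omega(S\setminus B)+\beta(B)\le C_*R^{3/4}m+3\eta n. \tag{12}$$

**Lower bound.** For active $i$, put $\varphi_i=(e^{-d_i}-e^{-R})_+$. By (9) and $|\nabla u|\le1$, we have $\varphi_i\le\psi/c_1$.

Let $A$ be the union of $B$ and the set of points within distance $R$ of more than $1/\eta$ added points. Then $A^{+1}\subseteq U$. Outside $A$ we have $\sum_i\varphi_i\le\psi/(c_1\eta)$.

To handle $A$ itself, apply the upper bound in (4) to the function
$$e^{-d_i}\big(1-\operatorname{dist}(\cdot,A\cap\mathbb B(p_i,R))\big)_+ .$$
This gives
$$\int_A\varphi_i\,d\beta\le4\int_{U\cap\mathbb B(p_i,R+1)}e^{-d_i}\,dA.$$
Combining these bounds with (7) and Lemma 17, we obtain
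$$\sum_{i\text{ active}}\int\varphi_i\,d\beta\le C_*R^{3/4}m+C\eta Rm\le\tfrac12c_1Rm,$$
provided $H$ is large and $R_1$ is large in terms of $H$ and $\alpha$. So at least $c_1m/2$ active indices satisfy $\int\varphi_i\,d\beta\le R$.

Fix such an index, and let $\bar u(t)$ be the mean of $u$ on the circle of radius $t$ about $p_i$. In polar coordinates,
$$\int\varphi_i\,dA=\pi R+O(1)$$
and
$$\int\nabla\varphi_i\cdot\nabla u\,dA=-\pi\int_0^R(1-e^{-2t})\,\bar u'(t)\,dt=-\pi\big(\bar u(R)-u(p_i)\big)+O(1).$$
The lower bound in (4) now gives
$$\pi\big(\bar u(R)-u(p_i)\big)\ge\pi R-R-C\ge\pi R/2.$$

Since $u-u(p_i)\le R$ on the circle of radius $R$, we have $u-u(p_i)\ge R/4$ on at least a third of that circle. By (9) and $|\nabla u|\le1$, it follows that $u\ge0$ on a subset of $\mathbb B(p_i,R)$ of area at least $ce^R$.

Summing over these indices gives
$$\int_{\{u\ge0\}}N\,dA\ge cme^R\ge cn.$$
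By the Cauchy–Schwarz inequality and (7),
$$|\{u\ge0\}|\ge cn, \tag{13}$$
where $c$ depends only on $r$ and $\mathbb T$.

For large $H$ we have $3\eta<c/2$. For large $R_1$ and $n$ we have $C_*R^{3/4}m\le2C_*R^{3/4}e^{-R}n<cn/2$. Then (12) contradicts (13). This proves Proposition 7. ∎

## Appendix: Continuity of the optimal density

*Proof of Lemma 5.* Let $L$ be a large constant or any larger number, and put $t=\frac12e^{-2(L+r)}$. Let $X$ be a packing on a surface $S$ with exclusion distance at least $r/2$. After passing to a finite cover, we may assume that the horizontal balls of radius $L+2r+2$ about the centers are embedded. Every horizontal unit ball contains the projections of at most $K$ centers, where $K=K(r,\mathbb T)$.

*Step 1: separating horizontal projections.* Process the centers one at a time. For the current center, choose
$$a\in\{t^3,t^6,\dots,t^{3(K+1)}\}$$
so that no other center is at horizontal distance in $(at,at^{-2}]$. This is possible because these $K+1$ intervals are disjoint. Move the center horizontally by $a$.

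A horizontal distance $h\le at$ becomes at least $a(1-t)\ge\max(h,a/2)$. A distance $h>at^{-2}$ becomes at least $(1-t^2)h\ge a/2$. Each pair of lifted centers is affected twice. So a bond with original horizontal length $h$ ends with horizontal length
$$h_1\ge\max\big((1-2t^2)h,\ \tfrac12t^{3K+3}\big).$$

*Step 2: expanding the surface.* Remove from $S$ a Poisson set $P$ of intensity $e^{-L/2}$, and give $S'=S\setminus P$ its complete hyperbolic metric. By Gauss–Bonnet, $|S'|=|S|+2\pi|P|$.

Keep only the centers whose original horizontal distance to $P$, measured after Step 1, lies in $(2r,L]$. Each center is lost with probability at most $Ce^{-L/2}$. So for some choice of $P$, the number of remaining centers per unit area of $S'$ is at least $|X|/|S|-Ce^{-L/2}$.

By the Schwarz–Pick lemma, the new metric dominates the old one. It also dominates the hyperbolic metric of $\mathbb H$ with a single lift of a point of $P$ removed. At distance $b$ from that puncture, the ratio of the latter metric to the original one is
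$$\frac{\sinh y}{y}\ge1+\tfrac23e^{-2b},\qquad y=-\log\tanh(b/2)\ge2e^{-b}.$$
So on the old $r$-ball about each remaining center, lengths grow by a factor of at least $1+t$.

Consider a bond on $S'$ with horizontal length $h_2\le r$. Its segment stays in such a ball, which is a disk without punctures. It therefore corresponds to an old bond, and
$$h_2\ge(1+t)h_1\ge h+\tfrac t2h_1\ge h+\tfrac14t^{3K+4}.$$
Its squared length has thus increased by at least $s_0=t^{6K+8}/16$. Bonds with $h_2>r$ need no estimate.

We conclude that
$$\rho^*\big(\sqrt{r^2-s_0}\big)\le\rho^*(r)+Ce^{-L/2}.$$
Taking $\kappa=Ce^{-L/2}$, we have $s_0\ge\kappa^{C'}$ for a constant $C'$, and the lemma follows. ∎
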